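\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,array}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\wD}{\widetilde D}
\newcommand{\wY}{\widetilde Y}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title{Classifying and constructing $\QQ$-Fano 3-folds of index 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the prime $\QQ$-Fano 3-folds $Y$ with $-K_Y=3A$, $|A|\neq\emptyset$ and $\dim|2A|\geq2$. They form exactly thirteen deformation families. One is the index 3 family that Ducat obtained from a construction of Prokhorov \& Reid, and four have codimension at least 5.
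\end{abstract}

\section*{Introduction}

\paragraph{$\QQ$-Fano 3-folds.} We work over $\CC$. A \emph{$\QQ$-Fano 3-fold} is a projective 3-fold $Y$ with $\QQ$-factorial terminal singularities and $-K_Y$ ample. It is \emph{prime of index $q$} if $\Cl(Y)=\ZZ A$ and $-K_Y=qA$. In that case the graded ring $R=\bigoplus R_n$, $R_n=H^0(Y,nA)$, is a Gorenstein unique factorisation domain. Its minimal generators embed $Y$ in a weighted projective space, and the \emph{codimension} of $Y$ refers to this embedding.

\paragraph{Earlier constructions.} Prokhorov \& Reid \cite{PR} obtained two families of index 2 by extracting a singular curve from $\PP^3$ or a quadric, and then contracting a surface which contains the curve. Ducat \cite[Theorem 0.1]{Duc} extended this to seven families. One of them, his case A.4, has index 3. Two have codimension greater than 4, and neither of these is prime.

Brown \& Suzuki \cite{BS} list the candidate Hilbert series of index 3 and the examples of low codimension. Coughlan \& Ducat \cite{CD} give prime examples for 45 of the 61 candidates of codimension 4 and index at least 2, and they also construct families in codimension 5. Index 3 is classified when $2A$ is Cartier \cite{CF,San96} and when the genus $h^0(-K_Y)-2$ exceeds 20 \cite{Pro13}. These two results account for four hypersurfaces. Prokhorov \cite{Pro24} studies the rationality of $Y$ when $A$ moves.

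\paragraph{The main result.} We extend the index 3 part of Ducat's theorem to a complete classification, in a range which includes every prime $Y$ of index 3 on which $A$ moves. Nothing is assumed about the codimension, the type of the terminal singularities or the existence of a Sarkisov link.

\begin{thm}\label{main}
The prime $\QQ$-Fano 3-folds of index 3 with $|A|\neq\emptyset$ and $\dim|2A|\geq2$ form exactly thirteen deformation families, one for each case of Table \ref{Ytable}.

In cases 5--13 a general member is obtained from the 3-fold $Z$ of Table \ref{Ztable} by a small modification, followed by the contraction of the listed planes to cyclic quotient points. In cases 8, 11, 12 and 13 the codimension of $Y$ is at least 5.
\end{thm}

Cases 1--5 and 10 are well known, and case 6 is Ducat's A.4. Cases 7 and 9 are codimension 4 candidates of the kind treated in \cite{CD}, and we make no claim of priority for their existence. We know of no earlier prime examples in the other four cases. The theorem does not cover index 3 when $|A|=\emptyset$ or $\dim|2A|\leq1$.

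\begin{table}[ht]
\def\arraystretch{1.3}
\caption{The thirteen families.}\label{Ytable}
\begin{center}\small
\begin{tabular}{c|cccll}
Case & $h^0(A)$ & $h^0(2A)$ & $A^3$ & Basket & $Y$\\ \hline
1&5&14&$2$&$\emptyset$&$Y_2\subset\PP^4$\\
2&4&11&$3/2$&$\frac12(1,1,1)$&$Y_3\subset\PP(1^4,2)$\\
3&3&8&$1$&$2\times\frac12(1,1,1)$&$Y_4\subset\PP(1^3,2^2)$\\
4&2&5&$1/2$&$3\times\frac12(1,1,1)$&$Y_6\subset\PP(1^2,2^2,3)$\\ \hline
5&2&4&$2/5$&$\frac15(2,3,3)$&$Y_{6,6}\subset\PP(1^2,2,3^2,5)$\\
6&2&5&$3/5$&$2\times\frac12(1,1,1),\ \frac15(1,3,4)$&A.4 of \cite{Duc}\\
7&2&5&$4/7$&$\frac17(2,3,5)$&\\
8&2&5&$13/20$&$\frac14(1,3,3),\ \frac15(2,3,3)$&codim $\geq5$\\
9&2&6&$3/4$&$3\times\frac12(1,1,1),\ \frac14(1,3,3)$&\\ \hline
10&1&3&$1/4$&$4\times\frac12(1,1,1),\ \frac14(1,3,3)$&$Y_{6,6}\subset\PP(1,2^2,3^2,4)$\\
11&1&3&$2/7$&$4\times\frac12(1,1,1),\ \frac17(1,3,6)$&codim $\geq5$\\
12&1&3&$7/20$&$3\times\frac12(1,1,1),\ \frac14(1,3,3),\ \frac15(1,3,4)$&codim $\geq5$\\
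13&1&3&$9/28$&$\frac12(1,1,1),\ \frac14(1,3,3),\ \frac17(2,3,5)$&codim $\geq5$
\end{tabular}
\end{center}
\end{table}

In \S1 we replace $Y$ by a Gorenstein 3-fold containing one plane for each singular point of $Y$. This idea, and the weighted blowup which achieves it, come from Takagi's work in index 1 \cite{Tak}. In \S2 we find the equations of $Z$, and in \S3 we construct $Y$ from them.

\section{The anticanonical model}

Deformations of $Y$ are unobstructed \cite{San16}, and small deformations preserve primeness, the degree and the basket (see \cite[\S12]{KM}). In \S\S1--2 we take $Y$ to be a very general member of a family satisfying the hypotheses of Theorem \ref{main}. We write $(f=0)$ for the divisor of $f\in R$ on $Y$. The canonical module of $R$ has a generator $\Omega$ of degree 3, so $\Omega/z$ is a rational 3-form on $Y$ for $z\in R_3$.

We use unique factorisation constantly, as follows. An element $f\in R$ which is not a product of elements of lower degree is prime, and then anything vanishing on $(f=0)$ is a multiple of $f$.

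\paragraph{Step 1: Riemann--Roch.} A point $P$ of the basket has the form $\frac1r(3,a,-a)$ with $3\nmid r$. We call its orbinates $\xi,\eta,\zeta$; the local sections of $nA$ are the functions of weight $n$. After swapping $\eta$ and $\zeta$ we have $ac\equiv1\bmod r$ with $0<c\leq r/2$, and we say that $P$ has \emph{type} $(r,c)$. Let $\delta_m$ be the smaller of $c$ and the distance from $mc$ to $r\ZZ$. Put
\[ d=h^0(A)-2,\qquad \sigma=\sum_Pc,\qquad \tau_P=\delta_2=\min(c,r-2c),\qquad \tau=\sum_P\tau_P. \]
Orbifold Riemann--Roch \cite{YPG} and vanishing give
\begin{gather}
3A^3=2d+\sum_P\frac{c(r-c)}r,\label{deg}\\
h^0(nA)-h^0((n-3)A)=2+n^2d+\sum_P\sum_{m=1}^{n-1}(n-m)\delta_m\qquad(n\geq1).\label{RR}
\end{gather}
Thus $h^0(2A)=2+4d+\sigma$ and $h^0(3A)=3+9d+2\sigma+\tau$. The generating function of the left-hand side of \eqref{RR} is
\[ \frac{1+t}{1-t}+\frac t{(1-t)^2}\Big(d\,\frac{1+t}{1-t}+\sum_P\sum_{m\geq1}\delta_mt^m\Big). \]
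It vanishes at a primitive cube root of unity, since $h^0(nA)$ is a quasi-polynomial of period prime to 3. Using $\delta_m=\delta_{r-m}$, this says that
\begin{equation}\label{three}
d+\sum_Pn_P=3,\qquad\text{where}\quad n_P=\sum_{m=1}^{r-1}\Big(\frac m3\Big)\delta_m
\end{equation}
and $(\frac m3)$ is the Legendre symbol. We need the following values, with congruences taken mod 3.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
type&$(r,1)$&$(r,1)$&$(r,2)$&$(r,2)$&$(7,3)$&$(8,3)$&$(10,3)$&$(11,5)$&$(13,6)$\\
&$r\equiv1$&$r\equiv2$&$r\equiv1$&$r\equiv2$\\ \hline
$n_P$&0&1&$-1$&3&3&6&$-3$&6&6
\end{tabular}
\end{center}
Note that $\tau_P=0$ only for $r=2$, and $\tau_P=1$ only for the types $(r,1)$ and $(2c+1,c)$.

If $\tau=0$ then $2A$ is Cartier, and $Y$ is one of the hypersurfaces 1--4 by \cite{CF,San96} (the list is reproduced in \cite[\S2.2]{Pro24}). If $d\geq2$ then the genus exceeds 20, and $Y$ is in case 1 or 2 by \cite{Pro13}. So from now on $\tau>0$ and $-1\leq d\leq1$. Then $\sigma\geq2$ by \eqref{three}, and $\sigma\geq5$ if $d=-1$.

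\paragraph{Step 2: the general elephant.}

\begin{prop}
$Y$ has only quotient singularities, and $|{-K_Y}|$ has no base points in the smooth locus. At each singular point, a general $D\in|{-K_Y}|$ is given by $\xi=0$ in suitable orbinates.
\end{prop}

\begin{proof}
By \cite{San17}, each singularity of $Y$ is a quotient singularity or the point
\[ A_{1,2}/4=(\xi^2+\xi'^2+\eta^2+\zeta^3=0)/\tfrac14(1,1,3,2). \]
As $Y$ is very general, its Kuranishi family is locally trivial, with tangent space $H^1(T_Y)$. We work on the local index 1 covers and take invariants. Fix $0\neq x\in R_1$. For $y\in R_2\setminus xR_1$, the curve $C=(x=y=0)$ is Cohen--Macaulay, with graded ring $R/(x,y)$ and $\omega_C=\sO_C$. These curves cover $(x=0)$, because $\dim R_2/xR_1\geq2$.

(a) \emph{The map $H^1(T_Y)\to H^1(T_Y|_C)$ is onto.} We have $T_Y=\Omega^{[2]}_Y(3A)$. By the Koszul complex of $(x,y)$, it suffices to show that $H^3(\Omega_Y^{[2]})=0$ and that $H^2(\Omega_Y^{[2]}(jA))=0$ for $j=1,2$. The first group is dual to $H^0(\Omega_Y^{[1]})=0$. For the second, apply Steenbrink's form of Akizuki--Nakano vanishing \cite{Ste} on a cyclic cover where $A$ is Cartier. It shows that $H^2(\Omega_Y^{[2]}(jA))$ is a quotient of the corresponding eigenspace of the local groups $R^1\Omega^2(\log E)(-E)$ of a resolution. These occur only over $A_{1,2}/4$ points. For the grading $(3,3,3,2)$, the local group is the part of positive degree of $H^1(U,\Omega^2)=T^1\otimes\omega$, where $U$ is the punctured cover. The basis $1,\zeta$ of $T^1$ gives degrees $-1$ and $1$. Since $\zeta$ is the invariant deformation, it contributes only when $j\equiv3\bmod4$.

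(b) Let $\sG\subset\sO_C(3A)$ be the subsheaf generated by global sections, and let $\sQ$ be the quotient. \emph{Then $H^0(\sQ)=0$.} Otherwise $H^1(\sG)\neq0$, and duality gives a nonzero map $\sG\to\sO_C$. It sends some section to $1$, so it splits, and comparing generic lengths gives $\sG\cong\sO_C$. But $h^0(\sG)=4d+\sigma+\tau\geq2$.

The base locus of $|3A|$ is a proper subset of $(x=0)$. By (b), a base point on $C$ which is smooth on $Y$ lies on a base curve contained in $C$. Hence every base curve lies in some $C$. Also $H^1(\sO_B)=0$ for every proper subcurve $B\subset C$, by duality. So base curves are smooth and rational.

(c) For a base curve $B$, let $L_B$ be $\sO_B(3A)$ modulo torsion. \emph{If there are base curves, then one of them has $\deg L_B<0$.} Let $\lambda\leq2$ be the least log canonical threshold of $|3A|$ at the generic point of a base curve. If $\lambda<2$, tie breaking and Nadel vanishing give a base curve $B$ for which $R_3\to H^0(L_B)$ is onto, so that $H^0(L_B)=0$. If $\lambda=2$ then the base scheme is generically reduced. Choose $C$ containing a base curve, and let $B'$ be the reduced support of $\sQ$. Then $H^0(\sO_{B'}(3A))=0$ by (b). This sheaf contains a line bundle of degree $\deg L_B$ on each component $B$, and $\chi(\sO_{B'})>0$. The claim follows.

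(d) \emph{There are no base curves.} Take $B$ as in (c), and let $p_1,\dots,p_k$ be the singular points of $Y$ on $B$. For a character $\chi$ of the local group at $p_i$, let $f(\chi)\in\QQ_{>0}$ be the least order on $B$ of a function of character $\chi$ vanishing at $p_i$. Write $f_i$ for its value on the character of $-K_Y$, so that $\deg L_B=-K_Y\cdot B-\sum f_i$. Let $T'$ be the rank 3 bundle on $B$ of those rational sections $w$ of $T_Y|_B$ which are regular away from the $p_i$ and satisfy $\ord w(h)\geq f(\chi)$ for all such functions $h$. It contains $T_B(-\sum p_i)$ and the image of $T_Y$.

A local volume form has order at least $f_i+1$ on $\bigwedge^3T'$. Indeed this order is congruent to $f_i$ mod $\ZZ$, so we need only see that it exceeds $f_i$. At a quotient point use $d\xi\,d\eta\,d\zeta$. At an $A_{1,2}/4$ point with $\ord\eta<f_i$ use $d\xi\,d\xi'\,d\zeta/\eta$. If instead $\ord\eta\geq f_i$, we may assume $\ord\xi=f_i$. Then all functions with the character of $\eta$ have order at least $f_i$, and we use $d\xi'\,d\eta\,d\zeta/\xi$.

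It follows that $N'=T'/T_B(-\sum p_i)$ has $\chi(N')\leq\deg L_B<0$. By (a), the map $H^1(T_Y)\to H^1(N')\neq0$ is onto. On the other hand $Y$ is very general, so $B$ extends over the Kuranishi space with the numbers $f(\chi)$ constant. In local trivialisations, the derivative of this family of pointed curves is a cochain in $T'$ whose coboundary in $N'$ is the Kodaira--Spencer class. So the map is zero, a contradiction.

Now (b) gives $\sQ=0$ for every $C$. Thus there are no base points in the smooth locus. The equation of $D$ has a nonzero linear term at each singular point, and a general one at an $A_{1,2}/4$ point. So $D$ has Du Val singularities. A $\QQ$-Fano 3-fold with a Du Val elephant deforms to one with only quotient singularities \cite{San16}, and therefore $Y$ has no $A_{1,2}/4$ points.
\end{proof}

\paragraph{Step 3: the class group of $D$.} \emph{For very general $D$ we have $\Cl(D)=\ZZ A$.} For the rank we follow Beauville \cite{Bea}. The cokernel of $H^1(T_Y(-\log D))\to H^1(T_D)$ embeds in $H^2(\Omega^{[2]}_Y)=\CC$. Since $(Y,D)$ is very general, the image annihilates all divisor classes under the perfect pairing $H^1(T_D)\times H^1(\Omega^{[1]}_D)\to H^2(\sO_D)$. So $\Cl(D)$ has rank 1.

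In integral orbifold cohomology, $\Cl(Y)=H^2(Y)$ and $\Cl(D)\subset H^2(D)$. Hence $\Cl(D)/\ZZ A$ embeds in $H^3_c(Y\setminus D)=H_3(Y\setminus D)$. This group is torsion free because $Y\setminus D$ is a smooth affine 3-fold.

\paragraph{Step 4: linear systems on $D$.} The minimal resolution $\wD$ is a K3 surface. Over $P$ it has a chain $e_1,\dots,e_{r-1}$, where $\zeta$ has order $i/r$ along $e_i$. Let $L_n$ be the pullback of $\sO_D(nA)$ modulo torsion. Then $H^0(L_n)=R_n/R_{n-3}$, and $L_n\cdot e_i$ is 1 for $i\equiv nc\bmod r$ and 0 otherwise.

The divisor $L_2-2L_1$ is effective and supported on $e_1,\dots,e_{2c-1}$, with coefficient $c$ on $e_c$. The divisor $L_3-L_1-L_2$ is effective and exceptional, with coefficient $\tau_P$ on $e_c$ and on $e_{2c}$. Hence
\[ L_1^2=2d,\quad L_1L_2=\tfrac12L_2^2=4d+\sigma,\quad L_1L_3=6d+\sigma+\tau,\quad L_2L_3=12d+3\sigma+\tau. \]

Let $n\leq3$, and suppose that $L_n$ moves. By Steps 2 and 3 it has no nonexceptional fixed curve, so it is nef. \emph{It is free. If $L_n^2\geq4$ it maps $\wD$ birationally onto a projectively normal surface, except when $(n,d,\sigma)=(2,0,2)$.} Indeed, by Saint-Donat \cite{SD} a failure needs $L_n=2B$ with $B^2=2$, or an elliptic curve $E$ with $L_n\cdot E\leq2$. Every nonexceptional curve has positive degree in $\Cl(D)=\ZZ$. The first case therefore needs $n=2$ and $d=1$, but then $L_2^2>8$. In the second case $L_n\geq2E$, or $L_n$ is a sum of two elliptic pencils, so we may assume that $E$ has degree 1. If $d=1$ this is impossible for $n=1$, and for $n\geq2$ it gives $L_n\cdot E\geq2L_1\cdot E\geq4$. So $d=0$ and $E=L_1$, and the intersection numbers above apply.

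If $d=-1$, then $L_1$ is a single $(-2)$-curve. This is because it has only one nonexceptional component, and subtracting exceptional curves would make its square less than $-2$.

\paragraph{Step 5: the planes.} Let $b$ be the residue of $3c$ mod $r$. Let $\wY\to Y$ be the blowup of every singular point with weights $\frac1r(b(r-b),r-b,b)$. Each function of weight 3 lies in the ideal $(\xi,\eta^b,\zeta^{r-b})$. By Step 4 these three monomials are leading terms of elements of $R_3$. They are coordinates on the exceptional divisor $\Pi_P\cong\PP^2$. So $-K_{\wY}$ is Cartier and free. By projective normality, the image $X$ of $|{-K_{\wY}}|$ is the anticanonical model of $\wY$. It has canonical Gorenstein singularities and contains each $\Pi_P$ as a plane.

Call an exceptional divisor over $Y$ \emph{crepant} if $\Omega/z$ has order zero along it for general $z\in R_3$. We record three facts.

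\begin{description}
\item[(X1)] $\wY\to X$ contracts no divisor, except possibly $(x=0)$ when $R_1=\langle x\rangle$.

\item[(X2)] The crepant divisors over $P$ are the monomial valuations $v$ with
\[ v(\eta)+v(\zeta)=1,\qquad 0<v(\xi)\leq\min\big(bv(\eta),(r-b)v(\zeta)\big). \]
Equality holds for divisors $E_1,\dots,E_{r-1}$, where $E_i$ is swept out by $e_i$ as $D$ varies. Here $E_b=\Pi_P$, and each other $E_i$ has centre one of the lines $(\eta=0)$, $(\zeta=0)$ of $\Pi_P$. We call the remaining divisors \emph{interior}. They exist only if $1<b<r-1$, and their centre on $X$ is the \emph{special point} $\eta=\zeta=0$.

\item[(X3)] Let $r>2$. Write $\lambda_P$ for the centre of $E_{2c}$, and $\lambda'_P$ for the other line. The image of $R_1R_2$ on $\Pi_P$ is spanned by the equation of $\lambda_P$. The system $|2A|$ maps $\Pi_P$ to a point $o_P$. This point is \emph{finite}, meaning that the square of some element of $R_1$ is nonzero there, if and only if $c<r/3$. At a general point of $\lambda'_P$, the pair $(X,\Pi_P)$ is transversally
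\begin{equation}\label{trans}
(\alpha\beta=\gamma^m)\supset(\alpha=\gamma=0),
\end{equation}
with $m=|r-3c|$.
\end{description}

Facts (X2) and (X3) are read off from the toric blowup. For (X1), let $\Gamma\subset\wD$ be a nonexceptional curve. Then $L_2\cdot\Gamma>0$, since otherwise a hyperplane of $R_2$ would have a common factor, whereas $h^0(2A)-1>h^0(A)$. So $L_3\cdot\Gamma\geq(L_1+L_2)\cdot\Gamma>0$, unless $d=-1$ and $\Gamma=L_1$.

For type $(7,3)$ the interior divisors are $\frac17(1,4,3)$ and $\frac17(3,5,2)$. For both of them,
\begin{equation}\label{seven}
v(R_1)\geq\tfrac57,\qquad v(R_2)\leq\tfrac37,\qquad\text{the leading forms of $R_2$ lie in }\langle\zeta,\xi^3\rangle.
\end{equation}

\paragraph{Step 6: the 3-fold $Z$.} Put $Z=\Proj\CC[R_1,R_2,R_3]$. It agrees with $X$ wherever some element of $R_1$ is nonzero. Suppose that $Z$ is a complete intersection. If $d\geq0$, then (X1) shows that its residue form is a constant multiple of $\Omega$. In particular $Z$ has index 3. If $d=-1$, the ratio of the two forms is a power of $x$, so it is constant provided that $Z$ has index 3.

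\begin{lem}\label{special}
Let $Z$ be a complete intersection of index 3. Suppose that near a point $p$ it is a hypersurface in $\frac13(1,2,2,0)$, with an equation of weight 2 which has no linear term. Then the image of $p$ in $X$ is the centre of an interior divisor.
\end{lem}

\begin{proof}
The equation has order at least $\frac43$ for the weights $\frac13(2,1,1,3)$. So this blowup gives a divisor over $p$ of discrepancy at most $\frac73-\frac43-1=0$. As $R_3$ has no base point at $p$, the divisor is crepant and its centre on $X$ is a point.
\end{proof}

\section{Finding the equations}

\begin{prop}\label{forms}
If $\tau>0$ then $Y$ has the invariants of one of the cases 5--13, and $Z$ has the corresponding equations of Table \ref{Ztable}.
\end{prop}

\begin{table}[ht]
\def\arraystretch{1.25}
\caption{The 3-folds $Z$. All equations are homogeneous, and $c_i,c_i'$ are forms of degree $i$ in $y_1,y_2$. For general coefficients, each plane contains a line of transversal type \eqref{trans} with the given $m$.}\label{Ztable}
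\begin{center}\footnotesize
\begin{tabular}{c|l|l|l|c}
Case&Ambient space&Equations&Planes&$m$\\ \hline
5&$\PP(1^2,2,3^2)$&$uf+xg=0$, of degree 7&$(u,x)$&1\\
&$u,x,y,z_1,z_2$&&&\\ \hline
6&$\PP(1^2,2^2,3^2)$&$xz_1=y^2+tq,\quad tz_2=yz_1+h(u,x,y)$&$(x,y,t)$&2\\
&$u,x,y,t,z_1,z_2$&$q\in\langle u^2,y,t\rangle,\ h\in(x,y)^2$&&\\ \hline
7&as in case 6&$uz_2+xz_1=t^2,\quad (t+q_1)z_1+q_2z_2+uy^2+h=0$&$(u,x,t)$&2\\
&&$q_i\in\CC[u,x],\ h(u,x,y,t)\in(u,x,t)^2$&&\\ \hline
8&$\PP(1^2,2^2,3^3)$&$xz_1=u^2y+tq,\quad tz_2=uy^2+xh,\quad tz_3=yz_1+uh$&$(x,y,t,z_2)$&1\\
&$u,x,y,t,z_1,z_2,z_3$&$xz_3=uz_2+yq,\quad z_1z_2=uyz_3+qh$&$(u,x,t,z_1)$&1\\
&&$q\in\langle u^2,t\rangle,\ h(u,x,y)\in(x,y)$&&\\ \hline
9&$\PP(1^2,2^3,3^2)$&$y_1y_3-y_2^2=x^2h(u,x),\quad xz_i=y_iq_2-y_{i+1}q_1$&$(x,y_1,y_2,y_3)$&1\\
&$u,x,y_1,y_2,y_3,z_1,z_2$&$y_{i+1}z_1-y_iz_2=xhq_i\quad(i=1,2)$&&\\
&&$q_1\in\langle u^2,y_1,y_2,y_3\rangle,\ q_2\in\langle y_1,y_2,y_3\rangle$&&\\ \hline
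10&$\PP(1,2^2,3^2)$&$y_1f+y_2g=0$, of degree 8&$(y_1,y_2)$&1\\
&$x,y_1,y_2,z_1,z_2$&&&\\ \hline
11&as in case 10&$y_1(z_1f+xy_1g)+z_1^2c_1+xz_1c_2+x^2y_1c_2'+c_4=0$&$(y_1,y_2)$&4\\
&&$f,g\in\langle x^3,z_2\rangle$&&\\ \hline
12&$\PP(1,2^2,3^3)$&$lw=pz_1+p'z_2+\beta xpp',\quad z_1z_2=h(x,l,p)$&$(l,p,z_2)$&2\\
&$x,l,p,z_1,z_2,w$&$p'=p-x^2,\ h\in(l,p)^2\cap(l,p')$&$(l,p',z_1)$&1\\ \hline
13&as in case 12&$lw=x^2z_1+pz_2+\beta x^3p,\quad z_1z_2=xpw+h(x,l,p)$&$(x,l,z_2)$&2\\
&&$h\in(x^2,l^2)\cap(l,p)$&$(l,p,z_1)$&1
\end{tabular}
\end{center}
\end{table}

The proof takes up this section. In each case we find $r$ from the transversal type \eqref{trans}. Recall how to do this for a surface $F=0$ whose quadratic part has rank 2. Its type is $A_{m-1}$, where $m$ is the order of $F$ along the curve on which the partial derivatives in the two nondegenerate directions vanish. Note also that every generator of degree 3 occurs in the equations of $Z$. Otherwise $X$ would be a cone over a K3 surface, which is not canonical.

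Let $W$ be a resolution of $\wY$ on which the moving part $H$ of $|2A|$ is free, and let $N$ be the pullback of $-K_X$. Then $K_W+N$ is effective.

\subsection{The case $d=1$ does not occur}

As $\tau>0$, the equation of $D$ is not in $R_1R_2$. So $R_1R_2$ embeds in $H^0(L_1+L_2)$, which has dimension $11+2\sigma$. There are $10+3\sigma$ cubic monomials in the generators $x_0,x_1,x_2,y_1,\dots,y_\sigma$, so we can choose $\sigma-1$ independent cubic relations. By unique factorisation, no nonzero relation lies in an ideal generated by two linear forms. Hence the relations stay independent over each point of $\PP^2$. Away from $x_0=x_1=x_2=0$ they define a variety $V$ which is smooth over $\PP^2$, with affine lines as its nonempty fibres.

Every curve in $\PP^2$ is dominated by a divisor of $Y$, so $R\cap\CC(x_0,x_1,x_2)=\CC[x_0,x_1,x_2]$. Thus $Y$ dominates $V$. The residue form of $V$ has degree $6-\sigma$, so it pulls back to $J\Omega$ with $0\neq J\in R_{3-\sigma}$. Therefore $J$ is constant or linear, and its zero divisor on $V$ is smooth. It follows that a divisor centred on $V$ along which $\Omega$ has a pole must dominate the surface $J=0$.

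For a point with $r>2$, the divisor $E_{2c}$ is centred on $V$, and $\Omega$ has a pole of order $\tau_P$ along it by Step 4. So $\sigma=2$, and then $c=1$ by \eqref{three}. But now $e_2$ is $L_1$-trivial and meets $e_3\subset\Pi_P$. So $E_2$ maps to a point of $\PP^2$, a contradiction.

\subsection{The image of $|2A|$}

\begin{lem}\label{V}
Suppose that $d=0$ and $\sigma\geq3$, or that $d=-1$ and $\sigma\geq6$. Then $|2A|$ maps $Y$ birationally onto one of the following normal 3-folds $V$:
\begin{center}
\begin{tabular}{c|cccc}
$(d,\sigma)$&$(0,3)$&$(0,4)$&$(-1,6)$&$(-1,7)$\\ \hline
$V$&$\PP(1^2,2^2)$&$V_4\subset\PP(1^2,2^3)$&$\PP^3$&a smooth quadric
\end{tabular}
\end{center}
There is a linear injection $z\mapsto F_z$ of $R_3$ into $H^0(-K_V)$ such that $\Omega/z$ has divisor $-\operatorname{div}F_z$ on $V$. A prime divisor $G\subset V$ which is exceptional over $Y$ is either interior or some $E_{2c}$. The restrictions $F_z|_G$ span a space of dimension 1 or 2 respectively.
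\end{lem}

\begin{proof}
The divisor $H$ is big, because $L_2$ is birational and $Y$ does not dominate a K3 surface. By vanishing, the curve $H^2$ has genus $g=h^0(K_W+2H)$. A section of $K_W+2H$ is an element $x\in R_1$ with
\[ v(x)\geq2v(R_2)-v(R_3)=v(R_1)+\tau_P\qquad\text{for }v=E_{2c}. \]
So $g\leq d+1$, and Riemann--Roch on the curve gives $H^3\leq h^0(2A)-3+g$.

If $d=-1$, the map is birational onto a variety of minimal degree. Every element of $R_2$ is prime or a square, so $V$ lies on no quadric of rank at most 4. This leaves $\PP^3$ and the smooth quadric.

If $d=0$, a general member of $|A|$ maps onto a nondegenerate surface in $\PP^{\sigma-1}$. So $2(\sigma-2)\leq H^3\leq\sigma$. For $\sigma=3$ the image is the quadric $\PP(1^2,2^2)$, and the map is birational. For $\sigma=4$ equality holds throughout. Then $V$ is a pencil of quadric surfaces, of degree 4, and its curve sections have genus 1 and so are smooth.

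In all four cases the image of $D$ has degree $L_2^2=-K_V\cdot\sO(1)^2$, computed in the embedding by $R_2$. For general $z$ this image is the only pole of $\Omega/z$, so $\Omega/z$ has no zeros on $V$. This defines $F_z$ and shows that $G$ is crepant. Now use (X2), noting that $L_2\cdot e_i=0$ for $i\neq2c$.
\end{proof}

\begin{lem}
If $d=-1$ then $\sigma=5$.
\end{lem}

\begin{proof}
Suppose that $\sigma=6$ or $7$. Put $S=(x=0)$ and $y_0=x^2$. As $\ord_Sy_0=2$, the divisor $S$ is contracted onto the image $\Gamma$ of $L_1$. This curve has degree $\sigma-4$ and spans the hyperplane $y_0=0$. The discrepancy $k$ of $S$ over $V$ is at least 2, and $\ord_SF_z=k+\ord_Sz$.

The image of $D$ meets $y_0=0$ in $2\Gamma$, so the $F_z$ are all proportional modulo $y_0$. Hence $F_{xy}=y_0Qy$ for all $y\in R_2$, where $Q$ is a fixed form. It has $\ord_SQ=k-1>0$, so it vanishes on $\Gamma$.

If $\sigma=7$ then $Q$ is linear, so $Q=y_0$ and $k=3$. The $F_z$ divisible by $y_0$ form a space of dimension $7+\tau$. Their quotients by $y_0$ are quadric sections of $V$ through the twisted cubic $\Gamma$, and these form a space of dimension 7. This contradicts $\tau>0$.

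If $\sigma=6$ then $Q$ is a quadric. The $F_z$ divisible by $Q$ form a space of dimension at most 5, since the quotients are quadrics through the conic $\Gamma=(y_0=g=0)$. We claim that this space has codimension at most 2. If $Q$ is irreducible, this is Lemma \ref{V}. If $Q=y_0l$ with $l$ independent of $y_0$, apply the lemma to $l=0$, and note that $l\mid F_z$ implies $y_0\mid F_z$. If $Q=y_0^2$ then $k=5$. Now $g$ and a general $F_z$ are coordinates transverse to $\Gamma$, so $\ord_Sg=1$. A cubic of order at least 3 along $S$ is then divisible by $y_0$, so $y_0\mid F_z$ implies $Q\mid F_z$. This proves the claim.

Thus $6+\tau\leq7$. But \eqref{three} says that $\sum(c-n_P)=2$, which is impossible for $\tau=1$.
\end{proof}

\subsection{The case $d=0$}

Let $u,x$ be a basis of $R_1$. By Lemma \ref{V} we have $2\leq\sigma\leq4$.

\subsubsection*{The case $\sigma=2$}
By \eqref{three} the basket is one point $(r,2)$ with $r\equiv5\bmod6$.

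If $r=5$ then $Z$ is a hypersurface in $\PP(1^2,2,3^2)$, of degree 7 by Step 6. For the weights $\frac15(3,3,2)$ the leading forms of $z_1,z_2,y$ are $\xi,\eta,\zeta$, while $u$ and $x$ have order at least $\frac65$. So the equation has no term $y^2z_i$. This is case 5.

Suppose that $r\geq11$, so that $Z\subset\PP(1^2,2,3^3)$. Modulo the equation of $D$ there are 13 quartic monomials. They lie in $H^0(L_1+L_3)$, which has dimension 12. By unique factorisation the resulting relation involves $y^2$, and it involves the generators of degree 3 modulo any linear form. So it can be written as $y^2=us+xz_1$, with $\Pi_P=(x=y=s=0)$. This hypersurface is factorial, so $Z$ is cut out in it by one equation, of degree 6 by Step 6.

On $X$, the linear forms $R_1R_2$ vanish on no curve other than $\lambda_P$. So the sextic is
\[ F=s^2+g_0s+g_1z_1+g_2z_2+h,\qquad g_i,h\in(x,y)\subset\CC[u,x,y]. \]
Set $u=1$ and $s=y^2-xz_1$. The part of $F$ linear in $x,y$ is the equation of $\lambda'_P$ times a linear form. If this form is $x$, then $F|_{x=0}=y^4+h(0,y)$, so $m\leq4$.

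Otherwise we may take the form to be $y$. The coefficient of $x^2$ is $z_1^2$ plus an affine function, and it vanishes on $\lambda'_P$. So we may assume that $\lambda'_P=(z_1=0)$. After adding a multiple of $x^2$ to $y$, we may also assume that $g_1$ has no $x^2$ term. Write $g_2=\alpha x^2+\alpha'x^3+\beta xy$. The critical curve has $y=O(x^3)$ and $z_1=-(\beta z_2+\text{const})x+O(x^2)$. Along it, $F$ contains the terms $\alpha x^2z_2$, $\alpha'x^3z_2$ and $\beta^2x^4z_2^2$. Since $g_2\neq0$, we again get $m\leq4$. Both alternatives contradict $m=r-6\geq5$.

\medskip
For $\sigma=3$ or $4$ we have $F_z=Jz$, where $J$ is a polynomial of degree 3 or 1 respectively. Its components are exceptional over $Y$, and $\dim R_3/R_1R_2=\tau+1$. For a prime factor $f$ of $J$, let $\Gamma_f\subset V$ be the image of $(f=0)$. Every $F_z$ vanishes on $\Gamma_f$. If $f=x$ is linear, then $\Gamma_x$ spans the fibre $x=0$, by unique factorisation.

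\subsubsection*{The case $\sigma=4$}
Take $J=x$. The irreducible nondegenerate curve $\Gamma_x\subset\PP^3$ lies on $\tau+2$ independent quadrics. So it is a twisted cubic and $\tau=1$. By \eqref{three} the basket is $3\times(2,1)$ and $(r,1)$ with $r\equiv1$.

The quadric $V\cap(x=0)$ is $E_2$. Its lines $e_2$ all pass through $o_P$, so it is a cone with a finite vertex. Thus $V$ is given by $y_1y_3-y_2^2=xh'(u,x)$, and $\Gamma_x$ is given by the minors of
\[ \begin{pmatrix}y_1&y_2&q_1\\y_2&y_3&q_2\end{pmatrix},\qquad q_1(o_P)=1,\quad q_2(o_P)=0. \]
The minors divided by $x$ are $z_1,z_2,h'$, and their syzygies give two quintic equations. As $Z$ contains a plane over $o_P$, we have $h'=xh$. These are the equations of case 9. Near the plane we can eliminate $y_2,y_3$, and the remaining equation has linear part $y_1z_2+x(z_1^2+\text{const})$. There is no singular line, so $r=4$.

\subsubsection*{The case $\sigma=3$}

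\paragraph{$J$ is not a form in $u,x$.} Suppose that it is. The image of $D$ does not contain the line $u=x=0$. It meets the line in one point of multiplicity $c$ for each $P$. So the blowup of this line is a crepant divisor $v$, over some $P$, with
\[ 3v(R_1)-v(\xi)=3,\qquad v(R_2)=2v(R_1)-1. \]
Both $v(R_1)$ and $v(R_2)$ then exceed 1. But $v(R_1)\leq cv(\eta)$ and $v(R_2)\leq(r-2c)v(\zeta)$, so $\tau_P\geq2$. By \eqref{three} the basket is $(r,2),(r',1)$ with $r'\equiv1$, or $(r,3)$ with $r\geq11$. In both cases $\dim R_3/R_1R_2=4$.

The classes with a given denominator of degree 2 span at most two dimensions, because each $\Gamma_x$ lies on at most one conic. So for every factor $x$ of $J$, the plane $x=0$ is some $E_{2c}$. The lines $e_{2c}$ move in it, and $\Gamma_x$ is a smooth conic $g=0$.

If $x$ is a simple factor, then this plane is $E_2$ for the point $(r',1)$, and $o_P$ is a finite point of it. Near this fibre $Z$ is the hypersurface $xz=g$, which has no divisor over a point. This is a contradiction.

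So $J=x^3$, the basket is $(r,3)$, and $R_3$ contains elements $z=g/x$ and $z'=(uz+g')/x$. On $u=1$ they define a smooth 3-fold whose fibre $x=0$ is an affine line bundle over the finite part of $\Gamma_x$. The other two generators are $f_1/x$ and $f_2/x$. On this fibre $f_i=l_iz'+(\text{a function on }\Gamma_x)$, where $l_1,l_2$ span the pencil of lines $e_6$. Near any point of $\Gamma_x$ we may assume that $l_1$ has order at most 1 and that $l_2/l_1$ is regular. Both $f_i$ vanish on a curve dominating $\Gamma_x$, so $f_2=(l_2/l_1)f_1$ on the fibre. Hence $Z$ is locally a hypersurface $xz''=f_1$ with $f_1|_{x=0}$ reduced, and its singularities are isolated. This contradicts $m=r-9\geq2$.

\medskip
So $J$ has exactly one component $G$ which dominates $\PP^1_{u,x}$. Either $J$ is irreducible, or $J=xt$ for a coordinate $t$ of degree 2. The classes in $R_3/R_1R_2$ with no pole along $G$ span at most one dimension. They do so only if $J=xt$ and $\Gamma_x$ is a smooth conic $g=0$, and we then put $z_1=g/x$.

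\paragraph{$G$ is interior.} Then $J=xt$ and $\tau=1$. Since $v(R_2)=2v(R_1)$ along $G$, \eqref{seven} excludes the basket $(7,3)$. So the basket is $2\times(2,1)$ and $(r,1)$, with $r\equiv2$ and $r\geq5$. The equations are
\[ xz_1=g(u,y,t),\qquad tz_2=lz_1+h(u,x,y),\qquad l\in\langle u^2,y\rangle. \]
If $l=0$, the two components of $J$ are interior divisors with different centres, contrary to (X2). So $l\neq0$. As $x,t,l,g,h$ vanish at $o_P$, we may take $l=y$. Along the plane, with $u=1$, the Jacobian matrix is
\begin{equation}\label{jac}
\begin{pmatrix}z_1&-g_y&-g_t\\h_x&z_1+h_y&-z_2\end{pmatrix},\qquad(g_y,g_t)\neq0.
\end{equation}
It drops rank along a line only if $g_y=h_x=h_y=0$, and the line is then $z_1=0$. This gives the equations of case 6. After scaling and eliminating $t$, the transversal quadratic form is
\[ z_1(xz_2-y)-z_2y^2-h_2(x,y), \]
where $h_2$ is the quadratic part of $h$. It is nondegenerate for general $z_2$, so $r=5$.

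\medskip
It remains to treat $G=E_{2c}$. Here $c>r/3$, since otherwise $e_{2c}$ lies in the fibre through $o_P$. The curves $e_{2c}$ are the fibres of $G$ over $\PP^1$. By \eqref{three} the basket is $(7,3)$, or $(5,2),(r,1)$ with $r\equiv1$.

\paragraph{The basket $(7,3)$.} By \eqref{seven} no component of $J$ is interior. So $J=ul_1-xl_2$ is irreducible. Choose $z_1,z_2$ with $z_1/z_2=-u/x$ on $G$. Then $uz_2+xz_1$ and $l_1z_1+l_2z_2$ have no poles, so they are polynomials.

Let $t\in R_2$ be a coordinate with no term $\zeta$ at $P$. On the line $u=x=0$, every $F_z$ is a multiple of $t^3$. After changing coordinates the equations are therefore
\[ uz_2+xz_1=t^2,\qquad(t+q_1)z_1+q_2z_2+(\alpha u+\beta x)y^2+h=0, \]
with $q_i,h$ as in case 7. By Lemma \ref{special}, the $z_2$-coordinate point is the special point. So $z_2$ contains $\xi$ and $z_1$ does not.

Give $\xi,\eta,\zeta$ the weights $3,5,2$. Then $y,z_2$ have orders $2,3$, and $t,z_1$ have orders at least $9,10$. Both $u$ and $x$ have order at least 8, with equality for one of them. The first equation shows that $u$ has order at least 15. So $xy^2$ is the only monomial of order 12 in the second equation, and $\beta=0$. Finally $\alpha\neq0$. Otherwise the second equation would give $\ord(tz_1)\geq\min(\ord(xty),\ord(x^2y))$ for the weights $(2,1,6)$ of $E_6$, along which $u,x,y,t,z_i$ have orders $3,3,6,6,2$; and on $D$ it would express $tz_1$ by terms vanishing to higher order along $e_3$, where $u,x,y,t,z_1$ have orders $12,12,3,10,8$. The latter is impossible. This is case 7.

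\paragraph{The basket $(5,2),(r,1)$.} Here $\tau=2$, so $J=xt$ and we have $z_1=g/x$. On $t=0$, the $F_z$ are the multiples of a fixed quintic $f(u,x,y)$, and $z_2=f/t$ lies in $R$. Note that $x\nmid f$, since $R_2$ contains only polynomials.

Let $z_3$ be a generator with $F_{z_3}=uf$ on $t=0$, and write $F_{z_3}=gl$ on $x=0$. The plane of the point $(r,1)$ can only lie over a finite point where $x=t=g=l=0$. On the line $x=t=0$, the product $gl=uf$ is divisible by $u^2$. So we may take
\[ l=y,\qquad g=u^2y+tq,\qquad f=uy^2+xh,\qquad F_{z_3}=yg+uxh. \]
This gives the five equations of case 8. The plane forces $h\in(x,y)$. On the line $u=x=0$, the point $(5,2)$ gives a double root of $F_{z_3}$ at $t=0$, so $q\in\langle u^2,t\rangle$. Along the plane, the Jacobian matrix has the form \eqref{jac} with $g_y=1$. Hence $r=4$.

\subsection{The case $d=-1$, $\sigma=5$}

\paragraph{A conic bundle.} Now $R_2=\langle y_0=x^2,y_1,y_2\rangle$ maps $Y$ to $\PP^2$, and $R_3=xR_2\oplus\langle z_0,\dots,z_\tau\rangle$. Let $\ell$ be the line $y_0=0$. The general fibre of $W\to\PP^2$ has $N$-degree $L_2^2=2$. Since $K_W+N$ is effective, it is a smooth conic, and all horizontal divisors exceptional over $Y$ are crepant.

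We have $\dim R_2R_3\leq3+h^0(L_2+L_3)=10+2\tau$. So there are $\tau-1$ independent quintic relations
\[ \sum l_i(y)z_i+xq(y)=0. \]
By unique factorisation they stay independent over each point $o\in\PP^2$, as linear forms in $x$ and the $z_i$. They therefore define a $\PP^2$-bundle over $\PP^2$, with fibre coordinates $x,z_i$, on which $N^2H^2=1$ and $N^3H=\tau$. The image $X'$ of $Y$ in this bundle agrees with $X$ where $x\neq0$. Since $L_2L_3=3+\tau$, its class is
\[ X'\sim2N+(3-\tau)H. \]

Let $\Lambda_o$ be the locus $x=0$ in the fibre over $o$. Over each curve of $\PP^2$ there is a divisor of $Y$ on which $x$ vanishes to lower order than the equation of the curve. So $\Lambda_o$ is a line for all but finitely many $o$. Likewise $R\cap\CC(x,y_1,y_2)=\CC[x,y_1,y_2]$, so $\Lambda_o$ varies with $o$ if $\tau\geq2$. For $r>2$, the fibre over $o_P$ is $\Pi_P$, and $\Lambda_{o_P}=\lambda_P$.

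No divisor of $X$ with $x\neq0$ dominates $\ell$. So over $\ell$ the conic is the double line $x^2=0$. For $\tau\leq2$ we can thus divide the equation of $X'$ by $y_0=x^2$, and we obtain a relation of degree $10-2\tau$.

\paragraph{We have $\tau\leq2$.} Suppose that $\tau\geq2$, and consider the points with $r>2$. The curve $e_{2c}$ over a general point $p\in\lambda_P$ maps to a line $\ell_p$ through $o_P$, and $\ell_p=\{o:p\in\Lambda_o\}$. Call $P$ \emph{moving} if $\ell_p$ varies with $p$, and \emph{fixed} otherwise.

Suppose that $P$ is moving and that $P'$ is fixed, with line $\ell'$. Then $\Lambda_o\supset\lambda_{P'}$ for $o\in\ell'$, with equality in general. So $o_P\notin\ell'$. A general $\ell_p$ therefore meets $\ell'$ in a general point, and $p\in\lambda_{P'}$. This is absurd, as $\lambda_P\neq\lambda_{P'}$.

Suppose that all points are fixed. Then every horizontal component of $x=0$ is interior. Its centre is a special point which lies on every $\Lambda_o$. There is only one such point, say that of $P$, and the general conic is tangent to $\Lambda_o$ there. Take it to be the $z_0$-coordinate point. Then $z_0$ is absent from the quintic relations. It occurs in the equation of $X'$ only through a term $g(y)xz_0$, with $g\neq0$ of degree $4-\tau$. By (X2) and (X3), $X$ is singular along the line $\lambda'_P$ through this point, so $g$ is singular at $o_P$. Hence $\tau=2$. Now $y_0\mid g$, so $o_P\in\ell$ and $c>r/3$. By \eqref{three}, $P$ has type $(7,3)$. But by \eqref{seven} its interior divisors are not horizontal.

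So all points are moving. Each $E_{2c}$ is then horizontal, and has multiplicity $\tau_P$ in the divisor $x=0$. This divisor has degree 2 on a conic, so $\tau=2$. Moreover the quintic relation involves three independent forms $l_i$, since no point lies on every $\Lambda_o$.

\paragraph{The case $\tau=1$.} By \eqref{three} the basket is $4\times(2,1)$ and $(r,1)$ with $r\equiv1$. The 3-fold $Z$ is an octic containing the plane $y_1=y_2=0$. For $r=4$ this is case 10.

Let $r\geq7$, so that $m\geq4$, and take $\lambda'_P=(z_1=0)$. The equation is
\[ z_1(y_1f_1+y_2f_2)+xq+z_1^2c_1+xz_1c_2+x^2c_3+c_4=0. \]
Here $q$ is a quadratic form in $y_1,y_2$. Its coefficients and $f_1,f_2$ lie in $\langle x^3,z_2\rangle$, and $(f_1,f_2)\neq0$ by \eqref{trans}. There are two possibilities, analogous to the Tom and Jerry families in \cite[\S3]{Duc}.

Suppose that $f_1,f_2$ are independent. Since $m\geq3$, the form $q$ is divisible by $y_1f_1+y_2f_2$, and we absorb it into $z_1$. Since $m\geq4$, we then have $c_3=0$. So the prime $z_1$ divides $c_4$, which is a product of elements of $R_2$. This is impossible.

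So we may take $f_2=0$ and $f_1=f$. Then $q=y_1(gy_1+g'y_2)$. On $y_1=0$ the equation is
\[ y_2(\alpha z_1^2+\kappa xz_1y_2+\epsilon x^2y_2^2+\gamma y_2^3)=0. \]
The vanishing of the cubic term says that $\alpha g'^2-\kappa g'f+\epsilon f^2=0$. If $g'/f$ is not constant then $\alpha=\kappa=\epsilon=0$, and $y_1\mid y_2$, which is false. So we can shift $z_1$ to make $g'=0$, and then $\epsilon=0$. This is the equation of case 11, and $\gamma\neq0$ by unique factorisation.

On $x=1$ the quartic term is $(\kappa^2g-\kappa\epsilon'f+\gamma f^2)y_2^4/f^2$, where $\epsilon'$ is the coefficient of $y_2^2$ in $c_2'$. It is nonzero, since $z_2$ occurs in $f$ or in $g$. So $m=4$ and $r=7$.

\paragraph{The case $\tau=2$.} By \eqref{three} there are two points $P_1,P_2$ with $r>2$. The point $P_2$ has type $(r_2,1)$ with $r_2\equiv1$. The point $P_1$ has type $(r_1,1)$ with $r_1\equiv2$, or type $(7,3)$.

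Take coordinates $z_1,z_2,w$ with $\lambda_{P_1}=(z_2=0)$ and $\lambda_{P_2}=(z_1=0)$. The part of the sextic relation which is quadratic in these variables is nonzero and vanishes on both lines. So the equations are
\[ lw=p_1z_1+p_2z_2+xq(y),\qquad z_1z_2=xg(y)w+h(y), \]
where $l,p_1,p_2$ is a basis of $R_2$ and $o_{P_i}=(l=p_i=0)$. We may reduce $q$ and $g$ modulo $l$. The planes force $h(o_{P_i})=0$, and also $q(o_{P_i})=g(o_{P_i})=0$ when $o_{P_i}$ is finite.

Suppose that $P_1$ has type $(r_1,1)$. Then $g=0$ and $q=\beta p_1p_2$. The cubic $h$ is irreducible, since $z_1$ and $z_2$ are prime. Near $\Pi_{P_1}$, with $x=1$, the equation is
\[ z_1(lw-p_1z_1-\beta p_1p_2)=p_2h. \]
This is singular along a line if and only if $h$ is singular at $o_{P_1}$. That is so because $r_1\geq5$. Then $h$ is smooth at $o_{P_2}$, so $r_2=4$ by symmetry. Also $h|_{l=0}$ is a nonzero multiple of $p_1^2p_2$. So the transversal quadratic form is nondegenerate for general $w$, and $r_1=5$. This is case 12.

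Suppose that $P_1$ has type $(7,3)$. Then $o_{P_1}\in\ell$, and we may take $p_1=x^2$. Put $p=p_2$, so that $g=\epsilon p$ and $q=\alpha p^2+\beta x^2p$. Near $\Pi_{P_1}$, the equation of $X'$ has linear part
\[ y_0(\alpha z_1+\epsilon w+h_{y_0})+h_ll. \]
Since $m=2$, we get $h_l=0$, and the special point is given by $\alpha z_1+\epsilon w=0$. By Lemma \ref{special} it is the $z_1$-coordinate point. So $\alpha=0$, and we can scale $\epsilon$ to 1. Near $\Pi_{P_2}$ the coefficient of $p$ in the local equation is $z_2^2+\beta z_2+w+\text{const}$, which vanishes on no line. So $r_2=4$. This is case 13, and Proposition \ref{forms} is proved.\qed

\section{Constructing $Y$ by contracting planes}

\subsection{Singularities of the general $Z$}\label{sings}

Now let $Z$ be given by the equations of one of the cases of Table \ref{Ztable}, with general coefficients. It is a complete intersection or, in cases 8 and 9, a $5\times5$ Pfaffian variety, and $K_Z=\sO(-3)$. Each listed plane is $\PP(k,3,3)$ with $k=1$ or $2$. Local equations below refer to the affine cone.

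\paragraph{Away from the planes.} Here $Z$ is quasismooth. In cases 5, 7, 10, 11 and 13 this is Bertini's theorem. In the other cases $Z$ is locally obtained by blowing up a curve and removing the birational transform of a surface which contains it, as in \cite{PR,Duc}. The ambient 3-folds and curves are the following, and they are quasismooth away from the images of the planes.
\begin{itemize}
\item Cases 6 and 8: $\PP(1^2,2^2)$, with a conic in $x=0$ and a curve in $t=0$. The second curve is $y^3+xh=0$ or $uy^2+xh=0$ respectively.
\item Case 9: the quartic $V_4$, with a twisted cubic in $x=0$.
\item Case 12: the sextic $z_1z_2=h$, with the curve $z_1^2+\beta xp'z_1+\gamma pp'^2=0$ in $l=0$. Here $h|_{l=0}=\gamma p^2p'$.
\end{itemize}
The only orbifold points off the planes are $\frac12(1,1,1)$ points, in the numbers given in Table \ref{Ytable}.

\paragraph{On the planes.} If $m=1$, the Jacobian matrix drops rank transversally at finitely many points, which are nodes. If $m>1$ the same holds off one line. Along that line the transversal quadratic form is as follows, up to terms which do not involve the equation of the line.
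\begin{center}\small
\begin{tabular}{c|ccccc}
Case&6&7&11&12&13\\ \hline
Form&$z_1(xz_2-u^2y)$&$z_1(y^2x-z_2t)$&$z_1z_2y_1$&$z_1(lw-\beta xp'p)$&$w(lz_1-xp^2)$
\end{tabular}
\end{center}
In case 11 we have changed coordinates so that $f=z_2$ and $g$ is a multiple of $x^3$. The general transversal type is \eqref{trans}. The rank is at least 2 everywhere, except at the point $z_2=0$ of case 11. There the quadratic part is $y_1^2$, and the cubic part modulo $y_1$ is $y_2z_1(\alpha z_1+\kappa y_2)$, so the point is $cD_4$. Thus all points with trivial stabiliser are cDV.

\paragraph{Orbifold points of the planes.} At an orbifold point lying on only one plane, the cone is smooth, or the point is on the singular line and the transversal type \eqref{trans} does not degenerate there. Indeed, at the point with stabiliser $\mu_3$ on the singular line, the equation has the leading terms
\[ xz_1-y^2,\qquad tz_1+x^2,\qquad y_1z_1+y_2^4,\qquad lw-x^2 \]
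in cases 6, 7, 11, 13, up to nonzero coefficients. At the point with stabiliser $\mu_2$ they are $xz_1-t^2$ in case 7 and $xw+l^2$ in case 13. At all these points the plane is $\QQ$-Cartier. Also $Z$ is canonical there, since it is a Gorenstein quotient singularity or has a Du Val anticanonical section.

In cases 8, 12 and 13 the two planes meet in one point. After eliminating variables and adjusting $z_2$ by higher order terms, the local equation is $z_1z_2=fg$, where
\[ (f,g)=(y+\cdots,\ u),\qquad(\gamma p^2+\cdots,\ p'),\qquad(x+\cdots,\ p) \]
respectively. The blowup of the ideal $(z_2,g)$ is small. It separates the planes, which meet the exceptional curve at its two ends, and each end is a point of the kind just described. The rest of the curve is smooth on the blowup and has trivial stabiliser, because $z_2/g$ has degree prime to 3.

\subsection{The contraction}

\begin{prop}\label{contract}
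Let $\Pi$ be the union of the planes. The ring $R=\bigoplus H^0(Z\setminus\Pi,\sO(n))$ is the graded ring of a terminal Fano 3-fold $(Y,A)$ with $-K_Y=3A$, and with the degree and basket of Table \ref{Ytable}.
\end{prop}

\begin{proof}
The 3-fold $Z$ is canonical. So there is a small modification $\widetilde Z=\Proj_Z\bigoplus_j\sO(j\Pi)$, on which $\Pi$ is $\QQ$-Cartier and relatively ample. We have described it over the orbifold points. In particular the planes $\Pi_i$ become disjoint.

The normalisation $\Pi_i^\nu$ of $\Pi_i\subset\widetilde Z$ maps isomorphically onto the plane. To see this, note that the different on the plane is $1-\frac1m$ times a line, so this pair is terminal at points with trivial stabiliser. If there were exceptional curves, then $K_{\Pi_i^\nu}+\mathrm{Diff}$ would exceed the pullback of the pair by a nonzero effective exceptional divisor. This is impossible, as $K_{\Pi_i^\nu}+\mathrm{Diff}=(K_{\widetilde Z}+\Pi_i)|_{\Pi_i^\nu}$ is relatively ample.

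Put $r=km+3$ for each plane. By adjunction, $\Pi_i|_{\Pi_i}=\sO(-r/m)$. So
\[ L=\sO(1)+\sum\tfrac mr\Pi_i \]
is trivial on the planes and positive on all other curves. By the base point free theorem it contracts each $\Pi_i$ to a point $P_i$ of a 3-fold $Y$. We have $-K_Y=3A$, where $A$ pulls back to $L$, and $\Pi_i$ has discrepancy $3m/r>0$. By \S\ref{sings}, every crepant divisor over $\widetilde Z$ has its centre in $\Pi$. So $Y$ is terminal, and its graded ring is $R$.

The index of $P_i$ is a multiple of $r$, the denominator of the discrepancy. A general member of $|\sO_Z(3)|$ meets $\Pi_i$ in a rational curve through an $A_2$ point and an $A_{km-1}$ point. So its image has a Du Val point of rank $r-1$ at $P_i$, whose local fundamental group surjects onto $\ZZ/r$. This point is therefore $A_{r-1}$. Its preimage in the index 1 cover is smooth, so $P_i$ is a cyclic quotient point of index $r$.

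Finally $A^3=\sO(1)^3+\sum\frac m{9kr}$. In cases 5--13 the degree $\sO(1)^3$ is
\[ \tfrac7{18},\quad\tfrac59,\quad\tfrac59,\quad\tfrac{11}{18},\quad\tfrac{13}{18},\quad\tfrac29,\quad\tfrac29,\quad\tfrac5{18},\quad\tfrac5{18}. \]
This gives the degrees in Table \ref{Ytable}, and \eqref{deg} taken modulo 2 determines $c$ at each point.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Step 1 and Proposition \ref{forms}, no other invariants occur, and each of the cases 1--4 is a single family.

\paragraph{Existence.} Cases 1--5 and 10 are realised by general quasismooth complete intersections. In the other cases we show that the ring of Proposition \ref{contract} is factorial. By Nagata's criterion, it is enough to invert some prime elements and obtain a factorial ring.

In cases 6 and 8, invert $x$ and $t$. In case 9, invert $x$; what remains is a localisation of the factorial ring of $V_4$. In case 12, invert $l$; what remains is $z_1z_2=h$ with $h$ irreducible. These elements are prime because the curves listed in \S\ref{sings} are irreducible.

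In case 7, invert $J=u(t+q_1)-xq_2$, which eliminates $z_1$ and $z_2$. Off the plane, $J=0$ is an affine line bundle over a double cover of $\PP^1_{u,x}$, which is irreducible for general $h$.

In case 11, with $f=z_2$ and $g\in\langle x^3\rangle$, invert $y_1$ and $z_1$, which eliminates $z_2$. Off the plane, their divisors are given by the irreducible polynomials
\[ \alpha z_1^2+\kappa xz_1y_2+\gamma y_2^3\qquad\text{and}\qquad xy_1^2g+x^2y_1c_2'+c_4. \]

In case 13, invert $l$. It is prime, since on $l=0$ we can solve for $z_2$ and $w$ off the planes. What remains is
\[ (lz_1-xp^2)(lz_2-x^3p)=x^4p^3+\beta lx^4p^2+l^2h, \]
and the right-hand side is irreducible by Bertini's theorem.

\paragraph{Uniqueness.} Let $Y_0$ be a very general member of any family in cases 5--13, with ring $R^0$ and model $Z_0$. The coefficients in each case of Table \ref{Ztable} range over a vector space. So $Z_0$ is the special fibre of a flat family $\mathcal Z$ over $\CC[[s]]$ whose generic fibre is general. Put $\sR_n=H^0(\mathcal Z\setminus\Pi,\sO(n))$.

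By Proposition \ref{contract} and Riemann--Roch, $\sR_n$ has rank $\dim R^0_n$. It is torsion free and $s$-adically separated, so it is free. No divisor of $Y_0$ maps into $\Pi$, since two coprime elements of $R^0$ vanish on each plane. Hence $\sR_n/s\sR_n$ embeds in $R^0_n$, and the two are equal by dimension. So $\sR=\bigoplus\sR_n$ is finitely generated, and $\Proj\sR$ deforms $Y_0$ to a 3-fold constructed from a general $Z$. There is therefore just one family in each case.

\paragraph{Codimension.} We exhibit nine generators in each of the four cases, using \eqref{RR}.

In case 8 there are seven generators of degree at most 3. They all vanish at both singular points, so two more are needed.

In cases 12 and 13 there are six generators of degree at most 3, and they span at most 9 dimensions in degree 4. In case 12 we have $h^0(4A)=11$, and we also need a generator of degree divisible by 5. In case 13 we have $h^0(4A)=10$, and the point $\frac17(2,3,5)$ needs generators of degrees 5 and 0 mod 7.

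In case 11 there are five generators of degree at most 3. We have $h^0(4A)=9$ and $h^0(5A)=14$, while products span at most 8 and 13 dimensions. The point $\frac17(1,3,6)$ needs generators of degrees 6 and 0 mod 7. This completes the proof.\qed

\end{document}
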